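# A short proof of the Serre theorem for affine Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Introduction.** We give a short proof of Yamane's Serre theorem [Y1, Theorems 4.1.1, 5.1.1, 5.2.1, 5.3.1], which presents an affine Lie superalgebra by Chevalley generators and explicit relations. Every Dynkin diagram of every type treated there is covered.

For symmetrizable Kac–Moody algebras, Gabber and Kac [GK] proved that Serre's relations suffice. An isotropic simple root forces further relations [LS]. Yamane [Y1, Y2] introduces the largest algebra to which all reflections lift, identifies it with a loop algebra, and obtains its relations by direct calculation. Gorelik, Hinich and Serganova [GHS] give a conceptual treatment of the identification, without an explicit list. Grozman and Leites [GL] tabulate relations, partly by computer. Zhang [Z] treats the finite dimensional case diagram by diagram.

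We locate the *weights* of the minimal relations instead of transforming the relations themselves. Apart from Serre's relations and the weights $k\delta+\alpha_i$ with $\alpha_i$ isotropic, there are three cases.

1. If the weight is not a root, the relation says that an isotropic generator commutes with a simple root vector of its centralizer (§4).
2. If the weight is a real root, one odd reflection carries it to a weight that is not a root (§5).
3. The weight is never an imaginary root (§6).

One more odd reflection disposes of $k\delta+\alpha_i$. All coefficients come from one identity, Lemma 3.2.1.

The list in [Y1] is incomplete, so we prove the corrected statement. The algebra $sl(2|2)^{(1)}$ needs infinitely many relations (R13); this case is the subject of the errata [Y3]. One three-node diagram needs (R11). As I recall, [Y2] has a relation of this weight, and I claim no novelty for it. Two diagrams of $sl(4|4)^{(2)}$ need (R12), which I have not found in the literature; it is absent from the restatement [Y4, Theorem 2.1]. We do not revisit the quantum theorem, which [Y1] deduces from the Serre theorem and a separate check of $q$-relations.

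Several ideas are borrowed. Viewing minimal relations as singular vectors goes back to [GK]. That higher relations become Serre relations after odd reflections is observed in [GL], and Angiono [A] follows minimal relations through reflections for Nichols algebras. The centralizer in §4 is essentially the Duflo–Serganova reduction [DS]. The auxiliary form in (P4) and the passage to a smaller affine subalgebra in §6 are adapted from [Y1]. The cocycle argument in §6 is the usual one for central extensions of loop algebras.

## 1. Preliminaries

**1.1.** Let $\mathcal E$ be a space with a nondegenerate symmetric form, $\Pi=\{\alpha_0,\dots,\alpha_n\}$ a linearly independent subset with parity function $p$, and $\mathcal H=\mathcal E^*$. Let $\widetilde{\mathcal G}$ be generated by $\mathcal H$, $E_i$, $F_i$ with the relations
$$[H,H']=0,\quad [H,E_i]=\alpha_i(H)E_i,\quad [H,F_i]=-\alpha_i(H)F_i,\quad [E_i,F_j]=\delta_{ij}H_{\alpha_i}.\tag{1.1.1}$$
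The $E_i$ freely generate a subalgebra $\widetilde{\mathcal N}$.

A node is *grey* if it is isotropic, and is then odd. Otherwise it is *white* if even and *black* if odd. We write
$$(ij)=(\alpha_i,\alpha_j),\qquad \alpha^\vee=2\alpha/(\alpha,\alpha),\qquad a_{ij}=(\alpha_j,\alpha_i^\vee),\qquad E_{ab\dots z}=[E_a,[E_b,\dots,E_z]].$$
Distinct nodes are adjacent if $(ij)\neq0$. In a *chain*, consecutive nodes and no others are adjacent. We write $\mu\equiv\nu$ if $\mu-\nu\in\mathbb Z\delta$.

Throughout, $\mathcal G$ is an affine Lie superalgebra in its loop realization, with Cartan subalgebra $\mathcal H$ and positive part $\mathcal N$. For $sl(m|m)^{(r)}$ we take loops in $sl(m|m)$ itself, as [Y1] does. The Kac–Moody superalgebra is then obtained by also killing the elements $I\otimes t^k$, $k\neq0$.

The kernel of $\widetilde{\mathcal G}\to\mathcal G$ is the sum of an ideal $R\subset\widetilde{\mathcal N}$ and its image under the Chevalley automorphism. So we must find generators of $R$. In 1.2–1.4 we recall the standard description of $\mathcal G$ from [K2, VdL, FSS].

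**1.2. $ABCD$ types.** Let $\varepsilon_1,\dots,\varepsilon_N$ be orthogonal with $(\varepsilon_a,\varepsilon_a)=d_a=\pm1$. The vector $\delta$ is orthogonal to all roots. Put $\alpha_a=\varepsilon_a-\varepsilon_{a+1}$ for $1\le a<N$.

In type $A$, $\alpha_0=\delta-\varepsilon_1+\varepsilon_N$ and the real roots are $\varepsilon_a-\varepsilon_b+k\delta$ with $a\ne b$.

In the other types the diagram has two ends, carrying signs $e_L,e_R$. Each end is of kind $B$ or not. Put $\theta=2\delta$ if both are of kind $B$, and $\theta=\delta$ otherwise. Put $\bar\varepsilon_a=\theta/2-\varepsilon_a$. The real roots are, for $k\in\mathbb Z$:

- $\pm\varepsilon_a\pm\varepsilon_b+k\theta$ with $a\neq b$;
- $\pm2\varepsilon_a+2k\theta$ if $d_a\ne e_R$, and $\pm2\bar\varepsilon_a+2k\theta$ if $d_a\neq e_L$;
- $\pm\varepsilon_a+k\theta$ if the right end is $B$, and $\pm\bar\varepsilon_a+k\theta$ if the left end is $B$.

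At a right end of kind $B$, $\alpha_N=\varepsilon_N$. Otherwise $\alpha_N=2\varepsilon_N$ if $d_N\neq e_R$ (kind $C$), and $\alpha_N=\varepsilon_{N-1}+\varepsilon_N$ if $d_N=e_R$ (kind $D$). Likewise $\alpha_0$ is $\bar\varepsilon_1$, $2\bar\varepsilon_1$ or $\bar\varepsilon_1+\bar\varepsilon_2$. We name a diagram by its ends, as in $(CB)$. We have $N\geq3$ if no end is $B$, and $N\ge2$ for $(DB)$.

| $B$ ends | $e_L=e_R$ | $e_L\ne e_R$ |
|---|---|---|
| none | $osp^{(1)}$ | $sl^{(2)}$ |
| one | $osp^{(1)}$ | $sl^{(2)}$ |
| two | $osp^{(2)}$ | $sl^{(4)}$ |

"Up to symmetry" means up to reversing the diagram, exchanging the two nodes of a $D$ end, or rotating the cycle in type $A$.

**1.3. Exceptional types.** Here the real roots are the finite roots plus $\mathbb Z\delta$.

For $D(2,1;x)$, which includes $osp(4|2)$, take orthogonal $\varepsilon_1,\varepsilon_2,\varepsilon_3$ with nonzero square lengths summing to zero. The roots are $\pm2\varepsilon_a$ and $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$. The affine diagrams are the *star*, with a grey centre and three white nodes, and the *tetrahedron*, with four grey nodes. Odd reflections exchange them.

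For $F_4$, let $(\varepsilon_a,\varepsilon_b)=2\delta_{ab}$ and $(\eta,\eta)=-6$. The roots are those of $B_3$, $\pm\eta$, and $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\eta)$. Put
$$m=2,\quad\sigma=\varepsilon_3,\quad\lambda=\varepsilon_2-\varepsilon_3,\quad\lambda'=\varepsilon_1-\varepsilon_2,\quad\kappa=\delta-\eta,\quad u_1=\tfrac12(\eta-\varepsilon_1-\varepsilon_2-\varepsilon_3).$$

For $G_3$, let $\sigma,\lambda$ be the short and long simple roots of $G_2$, with $(\sigma,\sigma)=2$, and let $(\eta,\eta)=-2$. The roots are those of $G_2$, $\pm\eta$, $\pm2\eta$, and $\pm\eta$ plus a short root. Put
$$m=3,\qquad\kappa=\delta-2\eta,\qquad u_1=\eta-2\sigma-\lambda .$$

In both cases $\eta$ is orthogonal to the $B_3$ or $G_2$ part, and
$$(\sigma,\lambda)=-m,\quad(\sigma,u_1)=-1,\quad(\lambda,u_1)=0,\quad(\kappa,u_1)=m+1.$$
Put $u_2=u_1+\kappa$, $u_3=u_1+\sigma$, $u_4=u_3+\lambda$ and $\tau=u_2+u_3$. The $u_a$ are isotropic. The diagrams are
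$$\text{(a) }\{\kappa,u_1,\sigma,\lambda\},\quad\text{(b) }\{u_2,-u_1,u_3,\lambda\},\quad\text{(c) }\{\tau,\sigma,-u_3,u_4\},\quad\text{(d) }\{\kappa,-u_2,\tau,\lambda\},$$
each with $\lambda'$ added for $F_4$, and for $G_3$ also (e) $\{\tau,\lambda,-u_4,\eta\}$. For $F_4$, diagram (c) has a symmetry exchanging its two grey nodes.

**1.4.** We use the following properties.

**(P1)** Real root spaces are one dimensional. The imaginary roots are the nonzero multiples of $\delta$.

**(P2)** Let $\alpha,\mu$ be real roots with $\alpha$ isotropic. If $(\alpha,\mu)\ne0$, exactly one of $\mu\pm\alpha$ is a root. If $(\alpha,\mu)=0$, then $\mu+\alpha$ is not a root unless $\mu\equiv-\alpha$.

**(P3)** If $\mu$ and $\mu+\nu$ are real roots and $\nu$ is a root, then $[\mathcal G_\mu,\mathcal G_\nu]=\mathcal G_{\mu+\nu}$. For real $\nu$ this follows from (P1), (P2) and rank one representation theory. For imaginary $\nu$ it is read off from the loop realization.

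**(P4)** Define a positive semidefinite form $\langle\,,\rangle$ with radical $\mathbb R\delta$ as follows. In types $ABCD$ and $D(2,1;x)$, make the $\varepsilon_a$ orthonormal. For $F_4$ and $G_3$, change only the square length of $\eta$, to $4$ and $3/2$ respectively. All isotropic real roots then have the same length. For real roots with $\langle\mu,\alpha\rangle>0$, the root lists show:

- if $\alpha$ is not isotropic, then $(\mu,\alpha^\vee)>0$;
- if $\alpha$ is isotropic and $\mu\not\equiv\alpha$, then $(\mu,\alpha)\ne0$ and $\mu-\alpha$ is a root.

**(P5)** If $\alpha_i$ is grey, the odd reflection $r_i\Pi$ is again a base of $\mathcal G$ from the lists above. It replaces $\alpha_i$ by $-\alpha_i$ and each neighbour $\alpha_j$ by $\alpha_j+\alpha_i$. In 1.2, $r_a$ exchanges $d_a$ and $d_{a+1}$.

**(P6)** A diagram with a grey node has at least three nodes. A triangle with a grey node has at least two grey nodes. It satisfies $(ij)+(jk)+(ik)=0$, unless it is the diagram of $sl(2|1)^{(1)}$.

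## 2. Minimal relations and odd reflections

**2.1.** Put $K=R/[\widetilde{\mathcal N},R]$. Homogeneous elements of $R$ generate $R$ as an ideal of $\widetilde{\mathcal N}$ exactly when their classes span $K$. Call $\beta$ a *relation weight* if $K_\beta\neq0$.

The *Serre weights* are $\alpha_i+\alpha_j$ with $(ij)=0$ (allowing $i=j$), and $(1-a_{ij})\alpha_i+\alpha_j$ with $\alpha_i$ not grey and $i\ne j$. In such a weight $\widetilde{\mathcal N}$ is spanned by the usual Serre relation, and $R$ vanishes in all smaller weights.

Fix a relation weight $\beta$ which is not a Serre weight. Let $L$ be the quotient of $\widetilde{\mathcal N}$ by the ideal generated by all $R_\gamma$ with $\gamma\not\ge\beta$. This ideal is stable under every $\operatorname{ad}F_i$ and contains the Serre relations. We have $L_\gamma=\mathcal G_\gamma$ for $0<\gamma<\beta$, and
$$L_\beta=\sum_i[E_i,\mathcal G_{\beta-\alpha_i}],\qquad K_\beta=\ker(L_\beta\to\mathcal G_\beta),\qquad[F_i,K_\beta]=0.\tag{2.1.1}$$

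**Lemma 2.1.1.** *(i) If $\alpha_i$ is not grey, then $(\beta,\alpha_i^\vee)\le0$.*

*(ii) $K_\beta\cap[E_i,L]=0$ unless $\alpha_i$ is grey and $(\beta,\alpha_i)=0$.*

**Proof.** Let $\alpha_i$ be not grey. By the Serre relations, $\bigoplus_{\gamma\notin\mathbb Z\alpha_i}L_\gamma$ is a direct sum of finite dimensional simple modules over $sl(2)$ or $osp(1|2)$. The elements of $K_\beta$ are lowest weight vectors, which gives (i) and (ii).

Let $\alpha_i$ be grey. An element of $K_\beta\cap[E_i,L]$ is killed by both $E_i$ and $F_i$, hence by $H_{\alpha_i}$. Q.E.D.

Suppose there is no grey node, and normalize $(ii)>0$. The Casimir argument of Gabber and Kac shows that every relation weight satisfies $(\beta,\beta)=2(\rho,\beta)$, where $2(\rho,\alpha_i)=(ii)$. See [K1, Proposition 9.11], and [GHS] for superalgebras. But (i) gives $(\beta,\beta)\le0<2(\rho,\beta)$. So Serre's relations suffice. *From now on the diagram has a grey node.*

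**2.2.** Let $\alpha=\alpha_i$ be grey and $\Pi'=r_i\Pi$. Primes refer to $\Pi'$. An element of the root lattice has the same coefficients in both bases at the nodes $j\ne i$.

**Lemma 2.2.1.** *Let $\beta$ be different from the Serre weights $\alpha+\alpha_j$ with $(ij)=0$, and suppose $K'_{\beta+\alpha}=0$.*

*(i) If $(\beta,\alpha)\ne0$, then $K_\beta=0$.*

*(ii) If $(\beta,\alpha)=0$, then $K_\beta$ is spanned by any relations that span $K'_\beta$, rewritten by $E_i'=F_i$, by $E'_j=[E_i,E_j]$ for the neighbours $j$ of $i$, and by $E_j'=E_j$ otherwise.*

**Proof.** Let $\widehat{\mathcal G}$ be $\widetilde{\mathcal G}$ modulo $[E_i,E_j]$ and $[F_i,F_j]$ for all $j$ with $(ij)=0$. Define $E'_j$ as in (ii). Put $F'_i=-E_i$, let $F'_j$ be a suitable multiple of $[F_i,F_j]$ for neighbours $j$, and let $F'_j=F_j$ otherwise.

These elements satisfy the defining relations of $\widehat{\mathcal G}'$. Indeed, $[E'_j,F'_k]$ vanishes by its weight if $j,k,i$ are distinct. The mixed brackets involving $i$ vanish by the imposed relations. For a neighbour $j$, $[[E_i,E_j],[F_i,F_j]]=\pm(ij)H_{\alpha_i+\alpha_j}$. Reflecting twice only rescales the generators, so $\widehat{\mathcal G}'=\widehat{\mathcal G}$.

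Let $M$ be the sum of the weight spaces of $\widehat{\mathcal G}$ having a positive coefficient at some $j\ne i$. The positive parts for $\Pi$ and $\Pi'$ are $\mathbb CE_i\oplus M$ and $\mathbb CF_i\oplus M$. Put $S=\ker(M\to\mathcal G)$ and $V=S/[M,S]$. The operators $e=\operatorname{ad}E_i$ and $f=\operatorname{ad}F_i$ act on $V$, with
$$e^2=f^2=0,\qquad ef+fe=(\gamma,\alpha)\ \text{ on }V_\gamma .$$
By construction $K_\beta=(V/eV)_\beta$, and $V/fV$ is a quotient of $K'$.

The hypothesis gives $V_{\beta+\alpha}\subset fV$, so $fV_{\beta+\alpha}=0$. In case (i), this gives $V_\beta=(ef+fe)V_\beta\subset eV$. In case (ii), $V_\beta=(V/fV)_\beta$ is a quotient of $K'_\beta$. Q.E.D.

**Lemma 2.2.2.** *Let $\beta$ be a relation weight which is not a Serre weight. Suppose $(\beta,\pi^\vee)>0$ for a non-isotropic $\pi\in r_i\Pi$. Then at most two coefficients of $\beta$ away from $i$ are nonzero, and if two are, one of them equals $1$.*

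**Proof.** By Lemma 2.2.1, $\beta$ or $\beta+\alpha$ is a relation weight for $\Pi'$. Since $-\alpha\in\Pi'$, we have $(\alpha,\pi^\vee)\geq0$, so both pair positively with $\pi^\vee$. By Lemma 2.1.1(i), one of them is a Serre weight for $\Pi'$. Q.E.D.

## 3. The relations

**3.1. Theorem 3.1.1.** *For every affine diagram, $\mathcal G$ is defined by (1.1.1), the following relations on the $E_i$, and the same relations on the $F_i$.* The last column gives the labels in [Y1].

| | Relation | Condition | [Y1] |
|---|---|---|---|
| (R1) | $E_{ij}=0$; $\ (\operatorname{ad}E_i)^{1-a_{ij}}E_j=0$ | $(ij)=0$; respectively $i$ not grey, $i\ne j$ | i–iii |
| (R2) | $E_{jkji}=0$ | chain $i,j,k$; $j$ grey; $(ij)=-(jk)$ | iv |
| (R3) | $[E_j,(\operatorname{ad}E_{ij})^mE_k]=0$ | chain $i,j,k$; $i,j$ grey, $k$ white; $(jk)=-m(ij)$; $m=2,3$ | v, xiii |
| (R4) | $E_{k\,(jklk)^m\,ji}=0$, the block $jklk$ repeated $m$ times | chain $i,j,k,l$; $j,l$ white, $k$ grey; $(ij)=(jk)=-\frac12(jj)$; $m(kl)=-(m+1)(jk)$; $m=1,2,3$ | vi, xi, xxi |
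| (R5) | $(ik)E_{kji}=-(-1)^{p(\alpha_k)}(ij)E_{jki}$ | triangle; $j$ grey; $(ij)+(jk)+(ik)=0$ | vii |
| (R6) | $(jk)[[E_{ji},E_{jk}],E_{jl}]=(jl)[[E_{ji},E_{jl}],E_{jk}]$ | the star, with centre $j$ | viii |
| (R7) | $[E_j,[E_k,w]]=2[E_k,[E_j,w]]$, $w=[E_{lkj},E_{klkji}]$ | $(CC)$, $N=3$; chain $i,j,k,l$; $j$ white, $k$ grey | ix |
| (R8) | $E_{jkjki}=E_{kjkji}$ | $sl(2\vert1)^{(1)}$; $i$ white | x |
| (R9) | $(m-1)E_{jkijkl}=mE_{kjijkl}$ | diagram (a); $(i,j,k,l)=(\lambda,\sigma,u_1,\kappa)$ | xii, xx |
| (R10) | $E_{kjkji}=E_{jkkji}$ | diagram (e); $(i,j,k)=(\lambda,-u_4,\eta)$ | xix |
| (R11) | $E_{kjkjkji}=E_{jkjkkji}$ | $(CB)$, $N=2$; $(i,j,k)=(0,1,2)$; $j$ grey | |

*(R12) For the diagrams $(CC)$ of $sl(4|4)^{(2)}$:*

- $[E_2,[E_{13210},E_{231234}]]=0$ *if only the node $2$ is grey;*
- $[E_3,[E_{1210},E_{31234}]]=0$ *and its mirror image if the nodes $1,2,3$ are grey.*

*(R13) For $sl(2|2)^{(1)}$, each grey node $i$ and all $k\ge1$, with indices mod $4$ and $Z=E_{i+1,i+2,i+3,i}$:*
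$$[E_i,(\operatorname{ad}Z)^kE_{i+2}]=[E_i,(\operatorname{ad}Z)^kE_{i+1,i,i-1}]=0.$$

Reversing the nesting of a monomial changes it by a sign that depends only on its weight. This accounts for the notational differences from [Y1]. Relation (ix) is misprinted there, and the intended form is [Y1, (6.4.5)] at $q=1$. Its two sides are $-[E_j,[E_k,w]]$ and $2[E_{kj},w]$, so it is (R7).

**3.2.** We first check that the relations hold in $\mathcal G$. For (R1) this is standard.

Each of (R2)–(R4), (R12), (R13) has the form $[E_s,X]=0$, where $\alpha_s$ is grey and the weight $\gamma$ of $X$ is orthogonal to $\alpha_s$. It holds by (P2) if neither $\gamma$ nor $\gamma+\alpha_s$ is imaginary. This is clear for (R12) and (R13).

- In (R3), $\gamma$ is the reflection of $\alpha_k$ in $\alpha_i+\alpha_j$, so $(\gamma,\gamma)\neq0$.
- In (R4), $(\gamma,\alpha_j)=-(jk)\ne0$ and $(\gamma+\alpha_k,\alpha_l^\vee)=(2m+1)a_{lk}+2m\neq0$.
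- In (R2), an imaginary weight requires a three-node diagram, which must be $(BB)$ with $N=2$. There $\gamma=\delta$, and $\delta+\alpha_1$ is not a root.

Relation (R6) is (R5) for the generators $E_{ji},E_{jk},E_{jl}$ of the reflected base. The remaining relations come from the next lemma.

**Lemma 3.2.1.** *Let $\alpha_s$ be grey, let $\beta$ and $\beta-\alpha_s$ be roots, and let $(\beta,\alpha_s)\ne0$. Then every $z\in\mathcal G_\beta$ satisfies*
$$(\beta,\alpha_s)\,z=[E_s,[F_s,z]].\tag{3.2.1}$$
*In particular, if $\beta=\gamma+\alpha_s+\alpha_t$ with $t\ne s$, $w\in\mathcal G_\gamma$ and $[F_s,w]=0$, then*
$$(\gamma+\alpha_t,\alpha_s)\,[E_t,[E_s,w]]=(-1)^{p(\alpha_t)}(\gamma,\alpha_s)\,[E_s,[E_t,w]].\tag{3.2.2}$$

**Proof.** By (P2), $[E_s,z]=0$. Now apply $H_{\alpha_s}=[E_s,F_s]$ to $z$. Q.E.D.

**Proposition 3.2.2.** *Each of (R5) and (R7)–(R11) holds in $\mathcal G$ and spans $K_\beta$, where $\beta$ is its weight.*

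**Proof.** Four of them are instances of (3.2.2). For (R7) we take $d=(1,1,-1)$.

| | $s,t$ | $w$ | $\gamma$ | $(\gamma,\alpha_s)$ | $(\alpha_t,\alpha_s)$ |
|---|---|---|---|---|---|
| (R5) | $j,k$ | $E_i$ | $\alpha_i$ | $(ij)$ | $(jk)$ |
| (R7) | $k,j$ | $[E_{lkj},E_{klkji}]$ | $\delta+\varepsilon_2+\varepsilon_3$ | $2$ | $-1$ |
| (R9) | $k,j$ | $E_{ijkl}$ | $u_2+\sigma+\lambda$ | $m$ | $-1$ |
| (R10) | $j,k$ | $E_{kji}$ | $\sigma+\lambda$ | $-1$ | $2$ |

In each row $\gamma$, $\gamma+\alpha_s$, $\gamma+\alpha_t$ and $\beta$ are real roots, and $w\ne0$ by (P3). Hence $[F_s,w]=0$ by (P2), and $[E_s,w]\neq0$.

For (R8), take $(ij)=(ik)=-1$, $(jk)=1$ and $(s,t)=(k,j)$. Then $\operatorname{ad}F_k$ acts by
$$E_{ki}\mapsto-E_i,\quad E_{jki}\mapsto E_{ji},\quad E_{kjki}\mapsto-E_{kji},\quad E_{jkjki}\mapsto E_{jkji}.$$
Since $(\beta,\alpha_k)=1$, (3.2.1) gives (R8). Also $E_{kjki}\neq0$, because $[F_j,E_{kji}]=E_{ki}\ne0$.

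For (R11), take $d=(1,-1)$ and $(s,t)=(j,k)$, and put $c=(-1)^{p(\alpha_k)}$. Then $\operatorname{ad}F_j$ acts by
$$E_{kji}\mapsto0,\quad E_{jkji}\mapsto-E_{kji},\quad E_{kjkji}\mapsto-cE_{kkji},\quad E_{jkjkji}\mapsto cE_{jkkji},\quad E_{kjkjkji}\mapsto E_{kjkkji}.$$
Since $(\beta,\alpha_j)=1$, (3.2.1) gives (R11). Also $E_{jkjkji}\ne0$, because $[F_k,E_{jkkji}]$ is a nonzero multiple of $E_{jkji}\neq0$.

For (R5), $\widetilde{\mathcal N}_\beta$ has basis $E_{kji},E_{jki}$ and $\mathcal G_\beta\ne0$, so the relation spans $R_\beta$. In the other cases $\beta-\alpha_h$ is a root only for $h=s,t$, and these two roots are real. The relation puts $[E_t,v]$ into $[E_s,\mathcal G_{\beta-\alpha_s}]$, for a vector $v$ that we have shown to be nonzero. By (2.1.1), it reduces $L_\beta$ to dimension at most $1=\dim\mathcal G_\beta$. Q.E.D.

## 4. Weights which are not roots

**4.1.** For a grey node $i$, let $\Delta_i$ be the set of real roots $\gamma$ with $(\gamma,\alpha_i)=0$ and $\gamma\not\equiv\pm\alpha_i$. By (P2), their root vectors commute with $E_i$.

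**Proposition 4.1.1.** *Let $\beta$ be a relation weight which is not a root and is not congruent to a grey simple root. Then $K_\beta$ is spanned by relations (R1)–(R4), (R12), (R13). Unless $\beta$ is a Serre weight, these have the form $[E_i,X]$ with $X\in\mathcal G_\gamma$ and $\gamma\in\Delta_i$.*

**Proof.** Assume $\beta$ is not a Serre weight. Here $K_\beta=L_\beta$. By Lemma 2.1.1(ii), it is spanned by the spaces $[E_i,\mathcal G_\gamma]$, where $\alpha_i$ is grey and $\gamma=\beta-\alpha_i$ is a root orthogonal to $\alpha_i$.

By hypothesis $\gamma$ is real and $\gamma\not\equiv-\alpha_i$. If $\gamma\equiv\alpha_i$, then $\mathcal G_\gamma\subset[E_i,\mathcal N]$ by (P3), and the space is zero. So $\gamma\in\Delta_i$. Also $\gamma\notin\Pi$, as $\beta$ is not a Serre weight.

Call $\gamma$ *decomposable* if $\mathcal G_\gamma$ lies in the derived algebra of the centralizer of $E_i$ in $\mathcal N$. In that case $[E_i,\mathcal G_\gamma]=0$ in $L$, by the Jacobi identity and because $L=\mathcal G$ in weights below $\beta$. When $\Delta_i$ is the real root system of an affine subalgebra, only its simple roots can be indecomposable.

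It remains to go through these roots. We say that $\pi$ *excludes* $\gamma$ if $(\beta,\pi^\vee)>0$ contradicts Lemma 2.1.1(i) or Lemma 2.2.2.

**4.2. $ABCD$ types.** Up to symmetry, $\alpha_i=\varepsilon_c-\varepsilon_{c+1}$. Then $\Delta_i$ is the root system of 1.2 with the indices $c,c+1$ deleted. When too few indices remain for 1.2, it is one of the following:

- the empty set;
- a two-node affine system;
- $sp(4)^{(1)}$, $osp(2|2)^{(1)}$, $sl(4)^{(2)}$ or $so(4)^{(1)}$;
- $sl(1|1)^{(1)}$ or $sl(2|2)^{(2)}$.

All of these are affine, or sums of affine systems, except the last two. Those arise for $\mathcal G=sl(2|2)^{(1)}$ and $sl(4|4)^{(2)}$, and are treated in 4.3. With two remaining indices $a<b$, the simple roots are given by the formulas of 1.2, together with $\delta-\varepsilon_a+\varepsilon_b$ when both new ends are $D$.

Up to symmetry, a simple root $\gamma$ of $\Delta_i$ which is not in $\Pi$ arises in one of two ways.

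*First way: $\gamma$ bridges the deleted pair.* Then $\gamma=\alpha_h+\alpha_i+\alpha_k$ for a chain $h,i,k$ with $(hi)=-(ik)$. This gives (R2).

*Second way: $c=N-1$, and $\gamma$ is the new end root at an end of kind $C$ or $D$.* Then $\gamma$ is one of
$$\gamma_1=2\varepsilon_{N-2},\qquad\gamma_2=\varepsilon_{N-3}+\varepsilon_{N-2},\qquad\gamma_3=\delta+2\varepsilon_1 .$$
The root $\gamma_1$ occurs if $d_{N-2}\neq e_R$, and the other two if $d_{N-2}=e_R$. For $N=3$, $\gamma_2$ occurs with left end $B$ and $\varepsilon_0=\theta/2$. The root $\gamma_3$ occurs only for $N=3$ with left end $C$.

At a $C$ end, $d_{N-1}=e_R$. Then $\gamma_1$ gives (R3) with $m=2$, and $\gamma_2$ gives (R4) with $m=1$. The white root $\alpha_1$ excludes $\gamma_3$.

At a $D$ end, $d_{N-1}\neq e_R$. The white root $\alpha_{N-2}$ excludes $\gamma_1$. The root $2\varepsilon_{N-1}\in r_i\Pi$ excludes $\gamma_2$ and $\gamma_3$, since these have three nonzero coefficients away from $i$.

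**4.3. The two degenerate cases.** For $sl(2|2)^{(1)}$, the positive roots in $\Delta_i$ are $\alpha_{i+2}+k\delta$ and $\alpha_{i-1}+\alpha_i+\alpha_{i+1}+k\delta$, with $k\geq0$. They give (R1), (R2) and (R13).

For $sl(4|4)^{(2)}$, let $a<b$ be the remaining indices, so $d_a\ne d_b$. The even roots in $\Delta_i$ form two systems $sl(2)^{(1)}$. We decompose roots using (P3).

If both new ends are $D$, the even simple roots $2\varepsilon_a$, $2\delta-2\varepsilon_a$, $\delta\pm2\varepsilon_b$ are sums of two positive odd roots. Subtracting one of the first two decomposes every positive odd root except $\varepsilon_a\pm\varepsilon_b$ and $\delta-\varepsilon_a\pm\varepsilon_b$. These four are covered by 4.2.

If both new ends are $C$, the even simple roots are $2\varepsilon_b$, $2\delta-2\varepsilon_b$, $\delta\pm2\varepsilon_a$. Subtracting one of them decomposes every positive odd root except $\varepsilon_a-\varepsilon_b$ and $\delta+\varepsilon_a-\varepsilon_b$. The roots $2\delta-2\varepsilon_b$ and $\delta+2\varepsilon_a$ are sums of two positive odd roots. So the only root not covered by 4.2 is $\gamma=\delta+\varepsilon_a-\varepsilon_b$. Up to symmetry and overall sign there are four cases.

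| $d$ | $c$ | Result |
|---|---|---|
| $(+,+,-,-)$ | $2$ | (R12) |
| $(+,-,+,-)$ | $3$ | (R12) |
| $(+,-,+,-)$ | $2$ | excluded by $\varepsilon_1-\varepsilon_3\in r_1\Pi$ |
| $(+,-,-,+)$ | $3$ | excluded by $2\varepsilon_3\in r_3\Pi$ |

**4.4. Exceptional types.** For $D(2,1;x)^{(1)}$, $\Delta_i$ is empty. For $F_4^{(1)}$ it is of type $sl(3)^{(1)}$, and for $G_3^{(1)}$ of type $sl(2)^{(1)}$. Put $\omega=\tau+\lambda+m\sigma$. The simple roots of $\Delta_i$ are:

- $\lambda$ and $\omega$, for $\alpha_i=\pm u_1,\pm u_2$;
- $\lambda+m\sigma$ and $\tau+\lambda$, for $\alpha_i=\pm u_3$;
- $\tau$ and $3\sigma+2\lambda$, for $\alpha_i=\pm u_4$ in $G_3^{(1)}$.

For $F_4^{(1)}$ one adds $\lambda'$, and $u_4$ is covered by the symmetry of (c). The simple roots of $\Delta_i$ not in $\Pi$ are settled as follows.

| $\gamma$ | $\alpha_i$ | Result |
|---|---|---|
| $\omega$ | $u_1$ in (a); $-u_1$, $u_2$ in (b) | excluded by $\sigma$ |
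| $\omega$ | $-u_2$ in (d) | (R4) |
| $\tau+\lambda$ | $u_3$ in (b); $-u_3$ in (c) | (R2) |
| $\lambda+m\sigma$ | $u_3$ in (b) | (R3) |
| $\lambda+m\sigma$ | $-u_3$ in (c) | excluded by $\sigma$ |
| $3\sigma+2\lambda$ | $u_4$ in (c) | excluded by $\lambda\in r_i\Pi$ |
| $3\sigma+2\lambda$ | $-u_4$ in (e) | excluded by $\sigma\in r_i\Pi$ |

In (b) we reflect at $-u_1$ and use $\omega=u_2+m(-u_1)+(m+1)u_3+\lambda$. In the last two rows, the coefficients of $\beta$ away from $i$ are $2$ and $3$.

**4.5.** Finally, in every surviving case the element $X$ in the relation spans $\mathcal G_\gamma$. This follows from (P3), because all its inner brackets have real roots as weights. For example, for (R4) in diagram (d) these weights are $\lambda$, then
$$\xi,\quad\xi-u_2,\quad\xi-u_1,\quad\xi-u_1-u_2\qquad(\xi=\tau+\lambda+t\sigma,\ 0\le t<m),$$
and then $\omega$. The one exception is $Z$ in (R13). It is a nonzero multiple of $H_{\alpha_{i+1}}\otimes t$, and $(\gamma,\alpha_{i+1})\neq0$. This proves Proposition 4.1.1. Q.E.D.

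## 5. Real roots and the weights $k\delta+\alpha_i$

**5.1. Proposition 5.1.1.** *Let $\beta$ be a relation weight which is a real root and is not congruent to a grey simple root. Then $\beta$ is the weight of one of (R5), (R7)–(R11).*

**Proof.** Since $\langle\beta,\beta\rangle>0$, some simple root $\alpha$ has $\langle\beta,\alpha\rangle>0$. By (P4) and Lemma 2.1.1(i), $\alpha$ is grey, $(\beta,\alpha)\neq0$, and $\beta-\alpha$ is a root.

By Lemma 2.2.1, $\beta'=\beta+\alpha$ is a relation weight for the reflected base $\Pi'$. It is not a root, by (P2). It is longer than $\alpha$ for $\langle\,,\rangle$, so it is not congruent to an isotropic root. Thus $\beta'$ is one of the weights of §4.

The grey node $\alpha'=-\alpha$ of $\Pi'$ has $(\beta',\alpha')\neq0$, and $\beta'+\alpha'=\beta$ is a root. We list the possibilities. Below, $\alpha_j$ and $\alpha_k$ denote elements of $\Pi'$.

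*Case 1: $\beta'=\alpha_j+\alpha_k$ with $(jk)=0$.* If $j=k$, then $\beta$ is not a root, by (P2). Otherwise $\alpha'$ is adjacent to both nodes, since a root has connected support. Then $\alpha_j+\alpha'$, $\alpha_k+\alpha'$, $-\alpha'$ form a triangle in $\Pi$ with sum $\beta$. This is (R5).

*Case 2: $\beta'=(1-a_{jk})\alpha_j+\alpha_k$ with $a_{jk}<0$.* Put $a=(\alpha',\alpha_j^\vee)$, which is $0$, $-1$ or $-2$. Reflection in $\alpha_j$ sends $\beta$ to the root $\alpha_k+\alpha'-(a+1)\alpha_j$. Hence $a\ne0$, and $\alpha_k\neq\alpha'$ by (P2).

If $a=-1$, the three nodes form a triangle. If its inner products sum to zero, then $(\beta',\alpha')=0$, which is not allowed. So by (P6) we are in $sl(2|1)^{(1)}$, and $\beta$ is the weight of (R8).

If $a=-2$, then $\alpha_j$ is a short root with two neighbours. This happens only in $(DB)$ with $N=2$ and in diagram (c) of $G_3^{(1)}$. Reflecting back gives the weights of (R11) and (R10).

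*Case 3: $\beta'$ is not a Serre weight, in types $ABCD$.* We have $\langle\beta',\alpha'\rangle\le-3$, so some $\varepsilon_a$ has coefficient $\pm2$ in $\beta'$. By §4, up to symmetry $\beta'=2\varepsilon_{N-2}+\varepsilon_{N-1}-\varepsilon_N$ at a $C$ end. This forces $N=3$ and $\alpha'=\delta-\varepsilon_1-\varepsilon_2$. Reflecting back gives the weight of (R7).

*Case 4: $\beta'$ is not a Serre weight, in types $F_4^{(1)}$, $G_3^{(1)}$.* The weight $\beta'$ is orthogonal to the grey node it came from, so we need a second grey node. By 4.4 there are five pairs.

| Diagram | $\beta'$ | $\alpha'$ | Result |
|---|---|---|---|
| (b) | $\tau+\lambda+u_3$ | $-u_1$ | $\beta=\tau+\lambda+\sigma$, the weight of (R9) |
| (b) | $\tau+\lambda+u_3$ | $u_2$ | $2\tau+\lambda$ is not a root |
| (b) | $\lambda+m\sigma+u_3$ | $-u_1$ | $\lambda+(m+1)\sigma$ is not a root |
| (b) | $\lambda+m\sigma+u_3$ | $u_2$ | $(\beta',\alpha')=0$ |
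| (c) | $\tau+\lambda-u_3$ | $u_4$ | $\tau+2\lambda$ is not a root |

Q.E.D.

**5.2. Proposition 5.2.1.** *Let $\alpha_i$ be grey and $k\geq1$.*

*(i) The weight $k\delta-2\alpha_i$ is never a relation weight. The weight $k\delta-\alpha_i$ is one only if $k=1$ and the diagram is the tetrahedron or $(BB)$ with $N=2$.*

*(ii) The space $K_{k\delta+\alpha_i}$ is zero or is spanned by (R6) or (R2).*

**Proof.** (i) Let $\beta$ be one of these two weights. It is isotropic, and its support contains every node except possibly $i$. It is neither imaginary nor congruent to a grey simple root. So if it is a relation weight, it occurs in §4 or in 5.1.

The non-Serre weights of §4 involve at least three $\varepsilon_a$ in types $ABCD$, and are non-isotropic in the exceptional types. The weights of (R7)–(R11) are non-isotropic. None of these can equal $\beta$.

If $\beta$ is a Serre weight, the diagram has three nodes. Then $\delta$ has coefficients $(1,1,1)$ in types $A$ and $(BB)$, $(1,2,2)$ in $(CB)$, and $(1,1,2)$ in $(DB)$. Comparing coefficients leaves only $\alpha_0+\alpha_2=\delta-\alpha_1$ in $(BB)$.

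If $\beta$ is the weight of (R5), then $(\beta,\beta)$ is the sum of the three square lengths. By (P6), all three nodes are grey. The diagram is then the tetrahedron, and $\beta=\delta-\alpha_i$.

(ii) Apply (i) to the node $-\alpha_i$ of $r_i\Pi$, and use Lemma 2.2.1(ii). Either $K_{k\delta+\alpha_i}=0$, or it is spanned by the one reflected relation. For the tetrahedron, that relation is (R6). For $(BB)$, it is $[E_{10},E_{12}]=\pm E_{1210}$, which is (R2). Q.E.D.

## 6. Imaginary weights

**6.1. Proposition 6.1.1.** *$K_{k\delta}=0$ for all $k\ge1$.*

**Proof.** Suppose not, and form $L$ for $\beta=k\delta$. It suffices to show $\dim L_\beta\le\dim\mathcal G_\beta$. By (2.1.1), $L_\beta$ is spanned by at most $n+1$ elements, one for each node $i$ such that $k\delta-\alpha_i$ is a root. Let $r\in\{1,2,4\}$ be the order of the twist.

*(a) $r$ divides $k$.* Here $\dim\mathcal G_\beta=n$. Let $B(x,y)$ be the coefficient of $t^k$ in the $\mathbb C[t^{\pm1}]$-valued invariant form. It pairs $E_i$ nontrivially with $\mathcal G_{\beta-\alpha_i}$.

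For $\varphi\in L_\beta^*$, put $\psi(x,y)=\varphi([x,y])$ whenever the weights of $x,y\in\mathcal N$ add up to $\beta$. Choose $h\in\mathcal H$ with $\psi(E_i,\cdot)=\alpha_i(h)B(E_i,\cdot)$ for all $i$. Both $\psi$ and $(x,y)\mapsto B([h,x],y)$ satisfy the identity
$$\psi([x,y],z)=\psi(x,[y,z])-(-1)^{p(x)p(y)}\psi(y,[x,z]).$$
So they coincide, by induction on the height of the first argument.

Now $\psi$ is skew-supersymmetric and $B$ is supersymmetric, so $k\delta(h)=0$. The $n+1$ numbers $\alpha_i(h)$ determine $\varphi$ and satisfy this nontrivial linear equation. Hence $\dim L_\beta\le n$.

*(b) $r=4$ and $k$ is twice an odd number.* Here $\mathcal G_\beta$ consists of supertraceless diagonal matrices with $N+2$ independent entries. Its dimension is $N+1=n+1$.

*(c) $sl^{(2)}$ and $k$ odd.* By Lemma 2.2.1 and Proposition 5.2.1(i), $k\delta$ remains a relation weight after any odd reflection. Both signs occur among the $d_a$, and $e_L\ne e_R$. So by (P5) we may assume that no end is $D$.

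For the end root $\alpha$ at a $C$ end, $k\delta-\alpha$ is not a root. Thus $L_\beta$ is spanned by $N-1$ elements for $(CC)$, and by $N$ elements for $(CB)$. These numbers are the dimensions of $\mathcal G_\beta$.

*(d) $(BB)$ and $k$ odd.* Here $\dim\mathcal G_\beta=1$. Put $Y_a=[\mathcal G_{\varepsilon_a},\mathcal G_{k\delta-\varepsilon_a}]\subset L_\beta$. For $0<a<N$, $k\delta-\alpha_a$ is not a root. So
$$L_\beta=[E_0,\mathcal G_{(k-1)\delta+\varepsilon_1}]+Y_N .$$
For the same reason, the Jacobi identity applied to $\mathcal G_{\varepsilon_a}=[E_a,\mathcal G_{\varepsilon_{a+1}}]$ gives $Y_a=Y_{a+1}$.

Therefore $L_\beta$ lies in the subalgebra of $L$ generated by $\mathcal G_{\delta-\varepsilon_1}$ and $\mathcal G_{\varepsilon_1}$. In $\mathcal G$, these generate the positive part of the algebra $(BB)$ with $N=1$. That algebra has no grey node, so by 2.1 its relations of weight $k\delta$ follow from lower ones, which hold in $L$. Its root space of weight $k\delta$ is one dimensional. Hence $\dim L_\beta\le1$. Q.E.D.

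**6.2. Proof of Theorem 3.1.1.** The relations hold in $\mathcal G$ by 3.2. Every relation weight falls under one of Propositions 4.1.1, 5.1.1, 5.2.1 and 6.1.1. Together with Proposition 3.2.2, they show that the relations span $K$. So they generate $R$. Q.E.D.

No relation has imaginary weight. Hence any algebra between $\widetilde{\mathcal G}$ and $\mathcal G$ that agrees with $\mathcal G$ in all weights outside $\mathbb Z\delta$ is equal to $\mathcal G$. This recovers the identification of $\mathcal G$ with the universal algebra $\bar{\mathcal G}$ of [Y1].

**6.3. The weights of (R11) and (R12) cannot be omitted.** In $(DB)$ with $N=2$ and $\alpha_0,\alpha_1$ grey, the Serre weight $\alpha_0+3\alpha_2$ is not orthogonal to $\alpha_1$. Lemma 2.2.1(i) turns it into a relation weight of the reflected base, namely that of (R11).

For $sl(4|4)^{(2)}$, take $d=(+,+,-,-)$ and $\beta=\delta+\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4$. For the ordering $(3,4,1,2)$ of the indices, the diagram is $(DD)$ and $\beta$ is the Serre weight $\alpha_0+\alpha_4$.

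Four odd reflections, in roots $\alpha=\varepsilon_b-\varepsilon_a$ with $a\le2<b$, lead through the ordering $(1,3,2,4)$ to $(1,2,3,4)$. Each time $(\beta,\alpha)=0$, and $\beta+\alpha$ is a real root of the form $\delta+\varepsilon_{a'}-\varepsilon_{b'}$. By §5, such a root is not a relation weight. So by Lemma 2.2.1(ii), $\beta$ is a relation weight for both diagrams $(CC)$. There its support has five nodes, whereas every relation listed in [Y1] involves at most four.

## References

[A] I. Angiono, *On Nichols algebras of diagonal type*, J. Reine Angew. Math. 683 (2013), 189–251.

[DS] M. Duflo, V. Serganova, *On associated variety for Lie superalgebras*, arXiv:math/0509198.

[FSS] L. Frappat, A. Sciarrino, P. Sorba, *Structure of basic Lie superalgebras and of their affine extensions*, Commun. Math. Phys. 121 (1989), 457–500.

[GHS] M. Gorelik, V. Hinich, V. Serganova, *Root groupoid and related Lie superalgebras*, arXiv:2209.06253.

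[GK] O. Gabber, V. G. Kac, *On defining relations of certain infinite-dimensional Lie algebras*, Bull. Amer. Math. Soc. 5 (1981), 185–189.

[GL] P. Grozman, D. Leites, *Defining relations for Lie superalgebras with Cartan matrix*, arXiv:hep-th/9702073.

[K1] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge Univ. Press, 1990.

[K2] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977), 8–96.

[LS] D. Leites, V. Serganova, *Defining relations for classical Lie superalgebras I*, preprint (1991).

[VdL] J. W. van de Leur, *A classification of contragredient Lie superalgebras of finite growth*, Comm. Algebra 17 (1989), 1815–1841.

[Y1] H. Yamane, *On defining relations of the affine Lie superalgebras and their quantized universal enveloping superalgebras*, arXiv:q-alg/9603015.

[Y2] H. Yamane, *On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras*, Publ. RIMS 35 (1999), 321–390.

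[Y3] H. Yamane, Errata to [Y2], Publ. RIMS 37 (2001), 615–619.

[Y4] H. Yamane, *Lowest positive almost central elements of $U_q(sl^{(1)}(n|n))$, $U_q(sl^{(2)}(2n|2n))$ and $U_q(sl^{(4)}(2n+1|2n+1))$ and their multi-parameter quantum affine superalgebras*, arXiv:1809.03223.

[Z] R. B. Zhang, *Serre presentations of Lie superalgebras*, arXiv:1101.3114.
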